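\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,microtype,enumitem}
\usepackage[bookmarksnumbered,hidelinks]{hyperref}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cyc}[1]{\overline{\langle #1\rangle}}
\newcommand{\hp}[1]{\widehat{\pi_1(#1)}}
\newcommand{\Pk}[1]{\mathcal P(#1)}
\newcommand{\Wk}[1]{\mathcal W(#1)}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=3pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
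\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[A short proof of marked knot recognition]
 {A short proof that finite quotients with one marked element
 recognize oriented knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an oriented tame knot with group $G_K$, meridian $\mu_K$ and
longitude $\lambda_K$. Biswas and Singh showed that the completion
$\widehat{G_K}$, together with the conjugacy class of $\mu_K\lambda_K$,
determines $K$. Their argument quotes Xu's genuineness theorem for Kleinian
lattices and Xu's boundary realization theorem for graph manifolds. We give a
short proof that quotes neither and rests only on published results. The
rigidity needed for hyperbolic pieces is proved directly, from an elementary
lemma on three conjugates of a free group in its completion. One computation
in homology treats all Seifert pieces.
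\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For an oriented tame knot $K$ in the oriented $3$-sphere, write $E_K$ for the
exterior and $G_K=\pi_1(E_K)$ for the group. The positive meridian $\mu_K$ and
the preferred longitude $\lambda_K$ generate the peripheral subgroup $P_K$. By
a classical theorem of Waldhausen, the triple $(G_K,\mu_K,\lambda_K)$ is a
complete invariant of $K$.

The finite quotients of $G_K$ are recorded by its profinite completion
$\widehat{G_K}$, which contains $G_K$ as a dense subgroup. Following
\cite{BS}, put
\[
 w_K=\mu_K\lambda_K,\qquad
 \Wk K=(\widehat{G_K},\,w_K),\qquad
 \Pk K=(\widehat{G_K},\,\mu_K,\,\lambda_K).
\]
Two such marked groups are isomorphic if some continuous isomorphism matches
their marks up to a single conjugation. We write $K\simeq L$ when $K$ and $L$
are isotopic as oriented knots. This paper gives a short proof of the
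recognition theorem of Biswas and Singh.

\begin{maintheorem}[\cite{BS}]\label{thm:main}
Let $K,L\subset S^3$ be oriented tame knots. Each of the following conditions
implies the other two:
\begin{enumerate}
\item $K\simeq L$;
\item $\Wk K\cong\Wk L$;
\item $\Pk K\cong\Pk L$.
\end{enumerate}
\end{maintheorem}

The main difficulty lies in the hyperbolic pieces of the exterior. In
\cite{BS} it is met by quoting Xu's genuineness theorem \cite{Xu26}: an
isomorphism between the completions of two lattices in $\PSL_2(\C)$ carries
one lattice to a conjugate of the other. We prove the case that is needed
instead. A \emph{cusped group} is the fundamental group of an orientable
noncompact complete hyperbolic $3$-manifold of finite volume.

\begin{maintheorem}\label{thm:cusped}
Let $\Gamma,\Delta$ be cusped groups and let
$f:\widehat\Gamma\to\widehat\Delta$ be a continuous isomorphism. Suppose that
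$f(w)\in\Delta$ for some $w\in\Gamma$ with nonzero class in $H_1(\Gamma;\Q)$.
Then $f(\Gamma)$ is conjugate to $\Delta$ in $\widehat\Delta$.
\end{maintheorem}

The key is a property of a free group $F$ (Lemma~\ref{lem:triangle}). Take
three pairwise noncommuting elements of $\widehat F$. If every two of them lie
in a common conjugate of $F$, then all three do. In a surface group,
intersection numbers show that two crossing curves can be conjugated into the
discrete group together if they can be separately. The property above then
spreads one conjugator over a whole filling system of curves. Lefschetz
numbers supply such a system in a virtual fibre, and
Theorem~\ref{thm:cusped} follows.

Theorem~\ref{thm:main} is then proved by one pass down the JSJ tree. If one
suitable element of the outer torus of a piece has its image in the discrete
torus group, a homeomorphism realizes all boundary maps of that piece. This
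provides such an element for each piece immediately below. The mark $w_K$
starts the process.

\subsection{Relation to earlier works}

Theorem~\ref{thm:cusped} is a special case of Xu's theorem \cite{Xu26}, of
which Hou \cite{Hou} gives another proof. Both authors treat closed manifolds
first and reach cusped ones through a sequence of orbifold fillings. We work
in the cusped manifold throughout, where fibre groups are free.

The plan of Section~\ref{sec:cusped} is the one described in \cite{Hou} for
closed manifolds: match periodic orbits, place one of them in the fibre of a
second fibration, and iterate it until it fills. The comparison of periodic
orbits by Lefschetz numbers and conjugacy separability goes back to Liu
\cite{Liu}, and the study of their homology classes to Fried \cite{Fried}.
Detecting crossings in the homology of finite covers is an idea of Boggi and
Zalesskii \cite{BZ}; see also \cite{WangXu}. The chains in
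Section~\ref{sec:surface} are Fox derivatives \cite{Fox} in profinite form
(compare \cite{Ihara}). We have not seen Lemma~\ref{lem:triangle} elsewhere.
It takes the place of the divisible fillings, profinite cut trees and
completed square complexes of \cite{Hou}.

Section~\ref{sec:realization} borrows from \cite{BS} the centralizer argument
that locates the exterior torus (their Lemma~7.2), the use of two
abelianizations in a composing space (their Lemma~5.1), and the scheme of
gluing homeomorphisms of pieces. We extend the second of these to every
Seifert piece. This removes the scale analysis and the graph-manifold boundary
theorem of \cite{WilkesGraph,Xu25}, and the peripheral regularity theorems of
\cite{Xu25,XuRegular}. Nor is there a separate step recovering
$(\mu_K,\lambda_K)$ from $w_K$.

Section~\ref{sec:preliminaries} states the results that we quote.
Section~\ref{sec:surface} treats surface groups, Section~\ref{sec:cusped}
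proves Theorem~\ref{thm:cusped}, and Section~\ref{sec:realization} proves
Theorem~\ref{thm:main}.

\section{Conventions and profinite preliminaries}\label{sec:preliminaries}

\subsection{Completions}

Manifolds are orientable, and homomorphisms of profinite groups are
continuous. Our discrete groups are residually finite and are regarded as
subgroups of their completions. A bar denotes closure. We refer to \cite{AFW}
for classical $3$-manifold topology, including Mostow--Prasad rigidity, and to
\cite{FLP} for pseudo-Anosov maps.

The groups $\Zh$ and $\Zh/\Z$ are torsion-free. Thus
\begin{equation}\label{eq:integer}
 u\in\Zh,\quad n\in\Z\setminus\{0\},\quad nu\in\Z
 \quad\Longrightarrow\quad u\in\Z.
\end{equation}
The only integers that are units of $\Zh$ are $\pm1$.

By Hall's theorem \cite{Hall}, a finitely generated subgroup $H$ of a free
group $F$ of finite rank is a free factor of a subgroup of finite index. Hence
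\begin{equation}\label{eq:hall}
 \cl H=\widehat H,\qquad \cl H\cap F=H.
\end{equation}
The group of a closed surface of positive genus is good \cite{GJZ}. In
particular the surface and the completion of its group have the same
cohomology ring with coefficients in $\Z/n$.

\subsection{Cusped groups}

A class in $H^1(\Gamma;\Q)$ is \emph{fibred} if a positive multiple of it is
induced by a fibration of the manifold over the circle.

\begin{thm}\label{thm:inputs}
Let $\Gamma,\Delta$ be cusped groups.
\begin{enumerate}
\item \textup{(\cite[Theorem~5.1]{Agol}, \cite{Wise}.)} Every nonzero class
in $H^1(\Gamma;\Q)$ becomes a limit of fibred classes on some subgroup of
finite index.
\item \textup{(\cite{HWZ}.)} Elements of $\Gamma$ that are conjugate in
$\widehat\Gamma$ are conjugate in $\Gamma$.
\item \textup{(\cite[Theorems~1.2 and~1.3]{Liu}.)} An isomorphism
$\widehat\Gamma\to\widehat\Delta$ acts on $H_1(-;\Zh)/\mathrm{torsion}$ as
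$uA$, where $u\in\Zh^\times$ and $A$ is an isomorphism of the lattices
$H_1(-;\Z)/\mathrm{torsion}$. The dual of $A$ is a bijection on fibred
classes.
\item \textup{(\cite[Lemma~4.5 and Theorem~9.3]{WZ17}.)} The conjugates of the
closures of the cusp subgroups are exactly the maximal closed subgroups of
$\widehat\Gamma$ isomorphic to $\Zh^2$.
\end{enumerate}
\end{thm}

\subsection{Pieces of a knot exterior}\label{subsec:pieces}

Let $K$ be nontrivial. The following description is in \cite{Budney}. The JSJ
tori cut $E_K$ into hyperbolic and Seifert pieces. These form a tree, whose
\emph{root} is the piece containing $\partial E_K$. The union $E_X$ of a piece
$X$ with all pieces below it is again the exterior of a nontrivial knot. We
call $\partial E_X$ the \emph{outer} torus of $X$, and its other boundary tori
\emph{inner}. Let $\mu,\lambda$ be a meridian and longitude of $E_X$, taken to
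be $\mu_K,\lambda_K$ at the root. Put $w_X=\mu\lambda$, and let
$\chi_X:\pi_1(E_X)\to\Z$ be the abelianization with $\chi_X(w_X)=1$.

A Seifert piece is a torus-knot exterior, a cable space or a composing space.
Its base is a disc with holes and cone points, at least two in total. Its
regular fibre $t$ is represented on the outer torus by $\mu$, or by
$\mu^c\lambda$ with $|c|\ge2$. Consequently
\begin{equation}\label{eq:fibre}
 \chi_X(t)\ne0,\qquad
 \text{$t$ and $w_X$ are independent in $\pi_1(\partial E_X)\cong\Z^2$}.
\end{equation}

\subsection{Completed JSJ decompositions}

The closure in $\widehat{G_K}$ of the group of a piece, or of one of its
boundary tori, is the completion of that group; see \cite[Theorem~A]{WZ10} and
\cite[Proposition~5.2 and Lemma~6.1]{Xu25}. Put $Z_X=\cyc t$ if $X$ is Seifert
and $Z_X=1$ if $X$ is hyperbolic. By \eqref{eq:fibre}, $w_X\notin Z_X$ for
every piece.

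\begin{thm}[{\cite[Lemma~4.5]{WZ17}, \cite[Lemma~6.4]{WilkesGraph}}]
\label{thm:malnormal}
Let $X$ be a cusped hyperbolic manifold or a Seifert piece as above, with one
subgroup $P_i$ chosen for each boundary torus, and let $g\in\hp X$. Then
$\cl{P_i}\cap g\cl{P_j}g^{-1}=Z_X$ unless $i=j$ and $g\in\cl{P_i}$.
\end{thm}

The next theorem is due to Wilton--Zalesskii \cite{WZ19} for closed manifolds;
see Wilkes \cite{WilkesJSJ} for manifolds with boundary. We use the form in
\cite[Theorem~5.5]{Xu25}.

\begin{thm}\label{thm:jsj}
Let $K,L$ be nontrivial knots. An isomorphism
$\Phi:\widehat{G_K}\to\widehat{G_L}$ induces an isomorphism of JSJ trees,
written $X\mapsto X'$ on pieces and $T\mapsto T'$ on tori, which preserves
hyperbolic and Seifert types. There are isomorphisms
\[
 f_X:\hp X\to\hp{X'},\qquad f_T:\hp T\to\hp{T'}
\]
such that $\Phi$ restricts to $f_X$ up to conjugation in $\widehat{G_L}$, and
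$f_X$ restricts to $f_T$ up to conjugation in $\hp{X'}$ for each JSJ torus
$T\subset\partial X$.
\end{thm}

\section{Surface groups with a common completion}\label{sec:surface}

\subsection{Three conjugates of a free group}

\begin{lem}\label{lem:triangle}
Let $F$ be a free group of finite rank, let $g,h\in\widehat F$, and suppose
that
\[
 a,b\in F,\qquad b,c\in gFg^{-1},\qquad c,a\in hFh^{-1}.
\]
If $b$ commutes with neither $a$ nor $c$, then $g\in F$. In particular, if
$F\cap gFg^{-1}$ is nonabelian, then $g\in F$.
\end{lem}

\begin{proof}
Fix a basis $e_1,\dots,e_r$ of $F$. Consider the graph with vertex set
$\widehat F$ and edge set $Y=\widehat F\times\{1,\dots,r\}$, where $(p,i)$
joins $p$ to $pe_i$. The group $\widehat F$ acts freely on the left. Two
vertices $p,q$ are joined by a finite path exactly when $pF=qF$.

A \emph{chain} is an element of the profinite module
$M=\varprojlim_V\mathbb F_2[V\backslash Y]$, where $V$ runs over the open
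normal subgroups of $\widehat F$. Equivalently, it is a finitely additive
$\mathbb F_2$-valued measure on the clopen subsets of $Y$. Its support is the
complement of the largest open set on which it vanishes identically. A chain
with finite support is a finite sum of edges, and we call it \emph{finite}.

For $p\in F$ let $D(p)$ be the sum of the edges of a path from $1$ to $p$.
The homomorphism $p\mapsto(D(p),p)$ from $F$ to the profinite group
$M\rtimes\widehat F$ extends to $\widehat F$. So $D$ extends continuously,
with $D(pq)=D(p)+pD(q)$. Put $[p,q]=D(q)-D(p)$. Then $x[p,q]=[xp,xq]$, and by
continuity the boundary of $[p,q]$ is $q-p$. A finite chain with boundary
$q-p$ contains a path from $p$ to $q$. Hence
\begin{equation}\label{eq:finite}
 [p,q]\text{ is finite}\quad\Longleftrightarrow\quad pF=qF.
\end{equation}

\emph{Claim. If $1\ne x\in pFp^{-1}\cap qFq^{-1}$, then $m=[p,q]$ is supported
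on finitely many orbits of $\cyc x$.}

The chain $xm-m=[q,xq]-[p,xp]$ is finite by \eqref{eq:finite}. Let $Z$ be the
union of the $\cyc x$-orbits of its edges. This set is closed, and it supports
$x^km-m$ for every integer $k$. It suffices to show that $m(Vy)=0$ whenever
$V$ is open and normal and the orbit $Vy$ misses $Z$. Since $\cyc x\cong\Zh$
by \eqref{eq:hall}, some power $x^k\in V$ has order two modulo a smaller open
normal subgroup $V'$. This power interchanges the $V'$-orbits in $Vy$ in
pairs. The two members of a pair have equal measure, because $Vy$ misses $Z$.
So $m(Vy)=0$ in $\mathbb F_2$, which proves the claim.

By the claim, $[1,g]$ is supported on finitely many orbits of $\cyc b$. Since
$[1,g]=[1,h]+[h,g]$, it is also supported on finitely many orbits of $\cyc a$
and of $\cyc c$. Now $a,b$ freely generate a subgroup of $F$, so
$\cyc b\cap\cyc a=1$ by \eqref{eq:hall}. Likewise $\cyc b\cap\cyc c=1$. As the
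action is free, an orbit of $\cyc b$ meets an orbit of $\cyc a$ or $\cyc c$ in
at most one edge. Thus $[1,g]$ is finite, and $g\in F$.

For the last assertion take $c=a$ and $h=1$.
\end{proof}

\subsection{Crossing curves}\label{subsec:crossing}

For the rest of this section, $F$ and $F'$ are the fundamental groups of
compact oriented surfaces $S$ and $S'$ with nonempty boundary and negative
Euler characteristic. We assume that
\begin{equation}\label{eq:setting}
 \begin{gathered}
 \text{$F$ and $F'$ have the same completion $\Pi$, and the conjugates in
 $\Pi$ of}\\
 \text{the closures of their boundary subgroups form the same family.}
 \end{gathered}
\end{equation}
These assumptions persist when $F'$ is replaced by a conjugate. Give the
interior of $S$ a complete hyperbolic metric of finite area. Two elements of
$F$ \emph{cross} if they are hyperbolic and their axes meet transversely.
Crossing elements do not commute.

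\begin{lem}\label{lem:crossing}
If $a,b\in F$ cross and each is conjugate in $\Pi$ into $F'$, then one
conjugate of $F'$ contains both.
\end{lem}

\begin{proof}
Let $V$ be an open normal subgroup of $\Pi$, of index $m$, and let $S_V$ and
$S'_V$ be the corresponding covers. Their intersection forms give two
$\Zh$-bilinear forms $i_V$ and $i'_V$ on
$V^{\mathrm{ab}}=H_1(S_V;\Zh)=H_1(S'_V;\Zh)$.

These forms vanish on the same pairs. Indeed, cap off the boundaries of $S_V$
and $S'_V$ with discs. By \eqref{eq:setting}, the completed groups of the two
closed surfaces are the same quotient $Q$ of $V$. If $Q=1$, both forms are
zero. Otherwise, by goodness, each form modulo $n$ is pulled back from the
dual of the cup product on $H^1(Q;\Z/n)$. The two differ only by the choice of
a generator of $H^2(Q;\Z/n)\cong\Z/n$.

Represent $a,b$ by loops in general position, with lifts $\tilde a,\tilde b$
to the universal cover that are invariant under $a,b$ respectively. For each
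intersection point $p$ of the loops, let $\varepsilon_p$ be its sign, and
choose $g_p\in F$ such that $\tilde a$ meets $g_p\tilde b$ over $p$. Counting
the intersections in $S_V$ over each $p$ gives
\begin{equation}\label{eq:intersection}
 i_V(a^m,\,gb^mg^{-1})=\sum_p\varepsilon_p\,
 \#\{(j,k)\in(\Z/m)^2\mid a^jg_pb^k\in gV\}
\end{equation}
for $g\in F$. Both sides depend only on $gV$, so the formula holds for all
$g\in\Pi$. Its derivation applies to any two loops on either surface.

Take $g=1$. The points with $g_p\in\langle a\rangle\langle b\rangle$ all give
the same positive count. The sum of their signs is the algebraic intersection
number of $\tilde a$ and $\tilde b$, which is $\pm1$. No other $g_p$ lies in
the closed set $\cyc a\,\cyc b$. For if $g_p=\alpha\beta$ with
$\alpha\in\cyc a$ and $\beta\in\cyc b$, then $F\cap\alpha F\alpha^{-1}$
contains the noncommuting elements $a$ and
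$\alpha b\alpha^{-1}=g_pbg_p^{-1}$. Lemma~\ref{lem:triangle} gives
$\alpha\in F$, and then $\alpha\in\langle a\rangle$ and
$\beta\in\langle b\rangle$ by \eqref{eq:hall}. So the other points contribute
nothing once $V$ is small. For all small $V$ we conclude that
$i_V(a^m,b^m)\ne0$, and hence that $i'_V(a^m,b^m)\ne0$.

Conjugate $F'$ so that it contains $a$, and write $b=gb'g^{-1}$ with
$b'\in F'$. Apply \eqref{eq:intersection} on $S'$ to $a$ and $b'$, with the
finitely many elements $g'_p\in F'$. For all small $V$ the sum is nonzero, so
$gV$ meets the closed set $\bigcup_p\cyc a\,g'_p\,\cyc{b'}$. Therefore
$g=\alpha g'_p\beta$ for some $p$, with $\alpha\in\cyc a$ and
$\beta\in\cyc{b'}$. Both $a$ and $b$ lie in $\alpha F'\alpha^{-1}$.
\end{proof}

\subsection{Filling systems}

Finitely many closed geodesics \emph{fill} $S$ if they cut its interior into
discs and once-punctured discs. Their union is then connected and carries
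$\pi_1(S)$, so its preimage in the hyperbolic plane is connected.

\begin{prop}\label{prop:surface}
Assume \eqref{eq:setting}. Suppose that finitely many elements of $F$, each
conjugate in $\Pi$ into $F'$, represent closed geodesics that fill $S$. Then
$F$ is conjugate to $F'$ in $\Pi$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of all $F$-conjugates of the given elements. Any
two members of $\mathcal C$ are joined by a finite sequence in $\mathcal C$
whose consecutive terms cross. By Lemma~\ref{lem:crossing} we may conjugate
$F'$ so that $H=F\cap F'$ contains two crossing members of $\mathcal C$. In
particular $H$ is nonabelian.

Suppose that $c\in\mathcal C$ crosses some $b\in H$. Choose $d\in H$ not
commuting with $b$, and put $a=b^ndb^n\in H$, which does not commute with $b$
either. The axis of $b$ shares no endpoint with its translate by $d$. Hence,
for large $n$, the element $a$ is hyperbolic with axis close to that of $b$,
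and so $a$ crosses $c$. Lemma~\ref{lem:crossing} gives $g,h\in\Pi$ with
\[
 a,b\in F',\qquad b,c\in gF'g^{-1},\qquad c,a\in hF'h^{-1}.
\]
By Lemma~\ref{lem:triangle}, $g\in F'$, and so $c\in H$.

It follows that $\mathcal C\subset F'$. For $x\in F$, the group
$F'\cap xF'x^{-1}$ contains $\mathcal C$, so $x\in F'$ by
Lemma~\ref{lem:triangle}. Thus $F$ is a finitely generated subgroup of $F'$
that is dense in $\Pi$, and $F=F'$ by \eqref{eq:hall}.
\end{proof}

\section{Cusped groups with one marked element}\label{sec:cusped}

\subsection{A semigroup of periodic orbits}

Let $\Gamma$ be a cusped group and $\varphi:\Gamma\to\Z$ a primitive fibred
class, with compact fibre $S$ and fibre group $F=\ker\varphi$. We take the
monodromy $\theta$ to be pseudo-Anosov, the boundary circles of $S$ being
blown-up punctures. The interior of $S$ has a singular flat metric in which
$\theta$ multiplies horizontal lengths by some $\kappa>1$ and vertical lengths
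by $\kappa^{-1}$. The group $\Gamma$ acts on the universal cover
$\widetilde S$, and $\gamma$ acts as a lift of $\theta^{\varphi(\gamma)}$.

Call $\gamma$ \emph{regular} if $\varphi(\gamma)>0$ and $\gamma$ fixes a
nonsingular interior point of $\widetilde S$. This fixed point has index
$\pm1$. A regular element fixes no other point and preserves no boundary line
of $\widetilde S$; in particular it lies in no cusp subgroup. Indeed, $\gamma$
acts affinely on the completion of the flat metric, a $\mathrm{CAT}(0)$ space
in which each boundary line becomes a point. It would preserve the geodesic
between two fixed points, while changing its horizontal or vertical length.

\begin{lem}\label{lem:semigroup}
Some subsemigroup $\Sigma\subset\Gamma$ consists of regular elements and maps
onto every finite quotient of $\Gamma$.
\end{lem}

\begin{proof}
Fix a closed flat rectangle $R\subset\widetilde S$, with horizontal and
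vertical sides and no singular points. Let $\Sigma$ consist of those $\gamma$
with $\varphi(\gamma)>0$ that map a subrectangle of $R$ of full height onto
one of full width. This is a semigroup. Each of its elements has a fixed point
in $R$, as one sees in each coordinate separately.

Let $R_0$ be a rectangle in the interior of $R$. If $\gamma R_0$ meets $R_0$
and $\varphi(\gamma)$ is large, the long thin rectangle $\gamma R$ passes
right across $R$, and so $\gamma\in\Sigma$. Now let $N$ be a normal subgroup
of finite index, let $g\in\Gamma$, and choose $s\in N$ with $\varphi(s)>0$.
On the finite cover $\widetilde S/(N\cap F)$ of $S$, the element $s$ induces a
pseudo-Anosov map, which is topologically transitive. Hence, for arbitrarily
large $k$, there is $v\in N\cap F$ such that $vs^kR_0$ meets $g^{-1}R_0$. Then
$gvs^k\in\Sigma\cap gN$.
\end{proof}

\subsection{Lefschetz numbers}

\begin{lem}\label{lem:lefschetz}
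Let $\Gamma,\Delta$ be cusped groups with $\widehat\Gamma=\widehat\Delta$.
Suppose that $\varphi:\widehat\Gamma\to\Zh$ restricts to a primitive fibred
class on each. Then every regular $\gamma\in\Gamma$ is conjugate in
$\widehat\Gamma$ to an element of $\Delta$.
\end{lem}

\begin{proof}
Let $S,S'$ be the fibres and $F,F'$ their groups. The kernel $\Pi$ of
$\varphi$ in $\widehat\Gamma$ is the completion of both $F$ and $F'$. Let $V$
run over the open subgroups of $\Pi$ that are normal in $\widehat\Gamma$. For
$g\in\widehat\Gamma$, acting by conjugation, put
\[
 L_V(g)=1-\tr\bigl(g\mid V^{\mathrm{ab}}\bigr)\in\Zh.
\]
This depends only on $Vg$. For $g\in\Gamma$ it is the Lefschetz number of $g$
on $S_V=\widetilde S/(V\cap F)$, a compact surface with boundary. The fixed
points of $g$ on $S_V$ are the images of the fixed points in $\widetilde S$ of
the elements of $\Gamma\cap Vg$. The same holds for $\Delta$ and $S'$.

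Put $n=\varphi(\gamma)$. Since $F$ acts properly and cocompactly on
$\widetilde S$, the elements of $\Gamma\cap\varphi^{-1}(n)$ with a fixed point
form finitely many conjugacy classes. By Theorem~\ref{thm:inputs}(ii), for
small $V$ the only one of these classes that meets $V\gamma$ is the class of
$\gamma$. All fixed points of $\gamma$ on $S_V$ then have the same index
$\pm1$, and there is at least one. So $L_V(\gamma)\ne0$.

Since $n\in\varphi(\Delta)$ and $F'$ is dense in $\Pi$, there is
$\delta\in\Delta\cap V\gamma$. We have $L_V(\delta)\ne0$, so by the Lefschetz
theorem some element of $\Delta\cap V\gamma$ has a fixed point in
$\widetilde{S'}$. The elements of $\Delta\cap\varphi^{-1}(n)$ with a fixed
point lie in finitely many conjugacy classes of $\widehat\Gamma$. The union of
these classes is closed and meets $V\gamma$ for all small $V$, so it contains
$\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cusped} of the introduction}

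\begin{proof}
Identify $\widehat\Gamma$ with $\widehat\Delta$ by $f$, so that
$w\in\Gamma\cap\Delta$. For an open subgroup $U$, put $\Gamma_U=\Gamma\cap U$
and $\Delta_U=\Delta\cap U$. These are cusped groups with completion $U$.

Some power $w^k$ with $k>0$ lies in both, and its class in
$H_1(\Gamma_U;\Q)$ is nonzero. In the notation of
Theorem~\ref{thm:inputs}(iii), both $A[w^k]\ne0$ and $uA[w^k]$ are integral,
so $u=\pm1$ by \eqref{eq:integer}. Therefore a homomorphism $U\to\Zh$ is a
primitive fibred class on $\Gamma_U$ exactly when it is one on $\Delta_U$.

\emph{A common element in a fibre.}
A nonabelian finite quotient of $\Gamma$ defines a cover with at least two
cusps, and hence with first Betti number at least two. By
Theorem~\ref{thm:inputs}(i), some $\Gamma_{U_0}$ has this Betti number bound
and is also fibred. Take $\Sigma\subset\Gamma_{U_0}$ from
Lemma~\ref{lem:semigroup}. It spans $H_1(\Gamma_{U_0};\Q)$, since a primitive
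class vanishing on $\Sigma$ would give a quotient $\Z/2$ onto which $\Sigma$
does not map. So there are $x,y\in\Sigma$ and a rational class $\xi$ with
$\xi(x)>0>\xi(y)$.

By Theorem~\ref{thm:inputs}(i), $\xi$ is a limit of fibred classes on
$\Gamma_U$ for some open $U\le U_0$. Replace $x,y$ by positive powers lying in
$U$. Some primitive fibred class $\psi$ of $\Gamma_U$ then has
$\psi(x)>0>\psi(y)$, and
\[
 c=x^{-\psi(y)}\,y^{\psi(x)}\in\Sigma\cap\ker\psi.
\]
Being regular for the first fibration, $c$ lies in no cusp subgroup. By
Lemma~\ref{lem:lefschetz}, applied in $U_0$, it lies in $g\Delta g^{-1}$ for
some $g$. As $\widehat\Gamma=U\Delta$, we may take $g\in U$. Replace $\Delta$
by $g\Delta g^{-1}$. Then $c\in\Gamma\cap\Delta$, and $\psi:U\to\Zh$ is still
a primitive fibred class on both $\Gamma_U$ and $\Delta_U$.

\emph{The two fibre groups agree.}
Let $\Pi$ be the kernel of $\psi$ in $U$. It is the completion of the fibre
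groups $F=\Gamma\cap\Pi$ and $F'=\Delta\cap\Pi$. A cusp subgroup $P$ of
$\Gamma_U$ has $\psi(P)\ne0$, so $\Pi\cap\cl P=\cl{F\cap P}$ and
$U=\Pi\,\Gamma_U\cl P$. By Theorem~\ref{thm:inputs}(iv), the $\Pi$-conjugates
of the closed boundary subgroups of $F$ are therefore the intersections of
$\Pi$ with the maximal copies of $\Zh^2$ in $U$. The same is true of $F'$, so
\eqref{eq:setting} holds.

Choose $s\in\Gamma_U$ and $s'\in\Delta_U$ with $\psi(s)=\psi(s')=1$. Since
$c\in F'$ and $s^k\in\Pi s'^k$, each $s^kcs^{-k}$ is conjugate in $\Pi$ into
$F'$. These elements represent the iterates of a closed geodesic under the
monodromy of $\psi$. The subsurfaces filled by the iterates with $|k|\le n$
increase with $n$, so they stabilize up to isotopy. The limit is invariant
under a pseudo-Anosov map, and is therefore the whole fibre. By
Proposition~\ref{prop:surface}, after conjugating $\Delta$ by an element of
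$\Pi$ we have $F=F'$.

\emph{The two groups agree.}
We first observe that
\begin{equation}\label{eq:normalizes}
 \begin{gathered}
 \text{if $g\in U$ normalizes a nonabelian subgroup of $F$}\\
 \text{and $\psi(g)\in\Z$, then $g\in\Gamma\cap\Delta$.}
 \end{gathered}
\end{equation}
Indeed, $gs^{-\psi(g)}$ and $gs'^{-\psi(g)}$ lie in $\Pi$ and conjugate $F$ to
$gFg^{-1}$, so they lie in $F$ by Lemma~\ref{lem:triangle}. In particular
$\Gamma_U=\Delta_U$. Choose an open subgroup $U_1\le U$ that is normal in
$\widehat\Gamma$. The cusped group $\Lambda=\Gamma_{U_1}=\Delta_{U_1}$ is
normalized by both $\Gamma$ and $\Delta$. Its centralizer in $\widehat\Gamma$
is trivial: by Theorem~\ref{thm:malnormal} it lies in the closure of every
cusp subgroup of $\Gamma$, and distinct such closures meet trivially.

Let $\gamma\in\Gamma$, and write $\gamma=g\delta$ with $g\in U$ and
$\delta\in\Delta$. Then $g$ normalizes $\Lambda$, and so it normalizes the
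nonabelian subgroup $\Lambda\cap\Pi$ of $F$. By Mostow--Prasad rigidity
$\Out(\Lambda)$ is finite, so a positive power of $g$ lies in $\Lambda$. Hence
$\psi(g)\in\Z$ by \eqref{eq:integer}, and $g\in\Delta$ by
\eqref{eq:normalizes}. Thus $\Gamma\le\Delta$. The same argument gives
$\Delta\le\Gamma$.
\end{proof}

\section{Boundary realization and recognition}\label{sec:realization}

Let $K,L$ be nontrivial knots, and let
$\Phi:\widehat{G_K}\to\widehat{G_L}$ be an isomorphism with $\Phi(w_K)=w_L$.
We use the notation of Theorem~\ref{thm:jsj}, with the groups of the two roots
chosen to contain $P_K$ and $P_L$.

\subsection{The marked element locates the root}

\begin{lem}\label{lem:root}
If $X$ is the root of $E_K$, then $X'$ is the root of $E_L$, and we may take
$f_X$ to be the restriction of $\Phi$. Moreover $\Phi(\cl{P_K})=\cl{P_L}$.
\end{lem}

\begin{proof}
Let $Y$ be the root of $E_L$, and let $v$ be the vertex with stabilizer
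$\hp Y$ in the profinite Bass--Serre tree of the JSJ decomposition of $E_L$.
If $w_L$ fixed a second vertex, it would fix an edge at $v$
\cite[Theorem~4.1.5 and Proposition~2.1.6(c)]{Ribes}. It would then be
conjugate in $\hp Y$ into the completed group of an inner torus. Since
$w_L\notin Z_Y$, Theorem~\ref{thm:malnormal} forbids this.

On $\hp X$ the map $\Phi$ is $f_X$ followed by conjugation by some $g$. So
$w_L$ lies in the vertex stabilizer $g\hp{X'}g^{-1}$, and that vertex must be
$v$. Thus $X'=Y$ and $g\in\hp Y$, and we may absorb $g$ into $f_X$. Finally,
by Theorem~\ref{thm:malnormal}, $\cl{P_K}$ and $\cl{P_L}$ are the centralizers
of $w_K$ and $w_L$ in the completed root groups.
\end{proof}

For $T=\partial E_K$, put $T'=\partial E_L$ and $f_T=\Phi|_{\cl{P_K}}$. The
compatibility of $f_X$ with $f_T$ in Theorem~\ref{thm:jsj} now holds for every
boundary torus of every piece, and outer tori correspond to outer tori.

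\subsection{Realizing one piece}

\begin{prop}\label{prop:piece}
Let $X$ be a piece of $E_K$ with outer torus $T_0$, and suppose that
$f_{T_0}(w_X)\in\pi_1(T_0')$. Then some homeomorphism $h:X\to X'$ takes each
boundary torus $T$ of $X$ to $T'$ and induces $f_T$ there.
\end{prop}

\begin{proof}
Write $f=f_X$, conjugated so that it restricts to $f_{T_0}$. It suffices to
find $h$ such that $h_*$ agrees with $f$ on each boundary subgroup up to
conjugation in $\hp{X'}$. For then $f_T$ and $h_*$ differ by a conjugation
carrying $\hp{T'}$ onto $\hp{h(T)}$. By Theorem~\ref{thm:malnormal},
$h(T)=T'$ and the conjugator lies in the abelian group $\hp{T'}$, on which it
acts trivially.

\emph{Hyperbolic pieces.}
Since $\chi_X(w_X)=1$, Theorem~\ref{thm:cusped} applies with $w=w_X$. So, up
to conjugation, $f$ restricts to an isomorphism $\pi_1(X)\to\pi_1(X')$. By
Mostow--Prasad rigidity a homeomorphism induces this isomorphism.

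\emph{Seifert pieces.}
Write $\chi,\chi'$ for the continuous extensions of $\chi_X,\chi_{X'}$.
Conjugations act trivially on homology. So, by Mayer--Vietoris, the maps of
Theorem~\ref{thm:jsj} on the pieces and tori of $E_X$ induce an isomorphism
$H_1(E_X;\Zh)\to H_1(E_{X'};\Zh)$. Thus $\chi'f$ is a unit multiple of $\chi$.
The unit is the integer $\chi'(f(w_X))$, so
\begin{equation}\label{eq:chi}
 \chi'f=\pm\chi.
\end{equation}

Let $B$ be a disc with $n\ge2$ holes, and let $z_1,\dots,z_n$ be standard
loops around the holes, whose product $z$ is the outer boundary. The piece $X$
is obtained from such a product $B\times S^1$, with fibre $t$, by filling the
tori over some of the holes along slopes $z_j^{p_j}t^{-q_j}$ with $p_j\ge2$.
The quotient $\hp X/\cyc t$ is the free profinite product of the procyclic
groups generated by the $z_i$. These are $\Z/p_i$ for a filled hole and $\Zh$
otherwise. Such a product has trivial centre, and each of its finite subgroups
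is conjugate into a factor \cite{HerfortRibes}. In particular $\cyc t$ is the
centre of $\hp X$. We use primes for the same data on $X'$.

Since $f$ preserves centres, $f(t)=t'^u$ for a unit $u$. Applying $\chi'$
gives $u\chi'(t')=\pm\chi(t)$, so $u=\pm1$ by \eqref{eq:integer} and
\eqref{eq:fibre}. Thus $f_{T_0}$ takes the independent elements $t$ and $w_X$
into $\pi_1(T_0')$. Its matrix is integral by \eqref{eq:integer} and
invertible over $\Zh$, so it lies in $\GL_2(\Z)$. Orient the fibre and base of
$X'$ so that
\[
 f(t)=t',\qquad f(z)\in z'\langle t'\rangle.
\]

Up to conjugacy, $f$ matches the completed groups of the inner tori. Modulo
the centres it also matches the maximal finite subgroups. Hence $n=n'$, and we
can number the holes of $B'$ so that filled holes correspond, $p_j=p'_j$, and
\[
 f(z_i)\text{ is conjugate to }(z_i')^{u_i}\,t'^{k_i},
 \qquad u_i,k_i\in\Zh.
\]
In the abelianization of $\hp{X'}/\cyc{t'}$, the relation
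$z=z_1\cdots z_n$ gives $\sum u_iz'_i=\sum z'_i$. So $u_i=1$ at an unfilled
hole and $u_j\equiv1\pmod{p_j}$ at a filled one. Since $(z_j')^{p_j}$ is a
power of $t'$, we may take every $u_i$ to be $1$. Now \eqref{eq:chi} gives
$k_i\chi'(t')\in\Z$, so $k_i\in\Z$.

Change the product structure of $B'\times S^1$ so as to replace each $z'_i$ by
$z'_it'^{k_i}$. Then $f(z_i)$ is conjugate to $z'_i$ for all $i$. It follows
that $\chi'(f(z))=\chi'(z')$, and so $f(z)=z'$ because $\chi'(t')\ne0$.
Applying $f$ to the relation $z_j^{p_j}=t^{q_j}$ shows that $q_j=q'_j$. The
product homeomorphism $B\times S^1\to B'\times S^1$ with $z_i\mapsto z'_i$ and
$t\mapsto t'$ therefore extends over the filling solid tori. It agrees with
$f$, up to conjugation, on $\langle z,t\rangle$ and on each
$\langle z_i,t\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} of the introduction}

\begin{proof}
The implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate. Assume
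(ii), and conjugate the isomorphism $\Phi$ so that $\Phi(w_K)=w_L$. The
completed group of the unknot is $\Zh$, while that of any other knot contains
$\Zh^2$. So we may assume that both knots are nontrivial.

By Lemma~\ref{lem:root}, the root satisfies the hypothesis of
Proposition~\ref{prop:piece}. If a piece satisfies it, then $f_T$ maps
$\pi_1(T)$ onto $\pi_1(T')$ for each of its inner tori, so the pieces
immediately below satisfy it too. We obtain a homeomorphism $X\to X'$ for
every piece. On a JSJ torus $T$, the homeomorphisms from the two sides both
induce $f_T$, and hence are isotopic. After isotopies in collars they combine
into a homeomorphism $h:E_K\to E_L$ that induces $\Phi$ on $P_K$.

The longitude generates the kernel of $P_K\to H_1(E_K;\Z)$, so
$h_*(\lambda_K)=\lambda_L^{\pm1}$. Filling $E_L$ along $h_*(\mu_K)$ yields
$S^3$, and for a nontrivial knot only the meridian has this property
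\cite[Theorem~2]{GordonLuecke}. So $h_*(\mu_K)=\mu_L^{\pm1}$. The equality
$h_*(\mu_K\lambda_K)=\mu_L\lambda_L$ makes both signs positive. Therefore $h$
preserves orientation and extends over the tubular neighbourhoods to a
homeomorphism of $S^3$ that takes $K$ to $L$ with their directions. Thus
$K\simeq L$.
\end{proof}

The argument also shows that $\Phi(\mu_K)=\mu_L$ and
$\Phi(\lambda_K)=\lambda_L$, which is \cite[Theorem~B]{BS}.

\end{document}
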